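\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newcommand{\mc}[1]{{\mathcal{#1}}}
\newcommand{\mf}[1]{{\mathfrak{#1}}}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\kplus}{\mathbin{[+]}}

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\renewcommand{\Re}{\RE}
\renewcommand{\Im}{\IM}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
	\newtheorem{lemma}{Lemma}[section]
	\newtheorem{proposition}[lemma]{Proposition}
	\newtheorem{theorem}[lemma]{Theorem}
	\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
	\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
	\newtheorem{remark}[lemma]{Remark}
	\newtheorem{example}[lemma]{Example}

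\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{flushleft}
	{\Large\bf Spectral Theorem for generic selfadjoint linear operators on Krein spaces}
	\\[6mm]
	{\small
	\textbf{Abstract: We prove that on every separable Krein space a spectral theorem without
	critical points holds for a norm open and norm dense set of bounded selfadjoint operators.
	We deduce that a selfadjoint operator is a norm limit of definitizable operators if and
	only if all of its semi-Fredholm indices vanish.}
	}
\end{flushleft}

\section{Introduction}

Let $A$ be a bounded linear operator on a Krein space $(\mc K,[.,.])$ which is selfadjoint,
i.e.\ equal to its Krein space adjoint $A^+$. One says that $A$ is definitizable if some real
polynomial $p\neq 0$ satisfies $[p(A)x,x]\geq 0$, $x\in\mc K$. Such an operator has only finitely
many nonreal spectral points, and by a theorem of Langer it has a spectral function on the real
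line with finitely many critical points; see \cite{langer1982}. Kaltenb\"ack extended this theory
to normal operators in \cite{Ka2015} and \cite{Ka2016}.

On a Hilbert space, and more generally on a Pontryagin space, every selfadjoint operator is
definitizable. On other Krein spaces no spectral theorem can cover all selfadjoint operators.
Indeed, for a completely arbitrary operator $T$ on a Hilbert space $\mc H$,
\begin{equation}\label{hyp}
	h(T):=\begin{pmatrix} T&0\\ 0&T^*\end{pmatrix} \ \text{ is selfadjoint for } \
	[x,y]=(x_1,y_2)+(x_2,y_1) \ \text{ on } \ \mc H\times\mc H \,.
\end{equation}

Spectral theory on Krein spaces has therefore been developed under additional hypotheses.
Besides definitizability, the most successful one requires spectral points to be of definite type,
possibly up to a finite dimensional defect; see \cite{LaMaMa1995}, \cite{LMM1997}, \cite{AJT2005},
and \cite{PST2013} for normal operators. Likewise, the classical theorems on invariant maximal
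nonnegative subspaces require definitizability or some kind of compactness; cf.\ \cite{AI},
\cite{KST2020}. These results do not tell how many operators they apply to. For matrices this is
easy to decide, since a generic matrix has simple eigenvalues. For Krein spaces with infinitely
many positive and negative squares we know of no earlier answer.

Here we give an answer for all separable Krein spaces. Our main result, Theorem \ref{main}, says
that the operators of the form
\begin{equation}\label{model}
	A_+\kplus A_-\kplus h(T),\qquad \sigma(A_+)\cap\sigma(A_-)=\emptyset,\quad
	\sigma(T)\subseteq\bb C^+ \,,
\end{equation}
are \emph{open and dense in the operator norm} among all selfadjoint operators. In \eqref{model}
the operator $A_+$ is selfadjoint on a Hilbert space, $A_-$ is selfadjoint on an anti-Hilbert
space, and $\bb C^+$ is the open upper half plane. Thus a generic selfadjoint operator has a
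bounded, countably additive spectral measure on the real line, and its nonreal spectrum keeps a
positive distance from this line. In particular, it has an invariant maximal nonnegative subspace.
The same holds for unitary operators. It also follows that the equation $Z^2+BZ+C=0$ of Krein and
Langer is solvable for an open and dense set of Hermitian coefficients.

Secondly, we determine the norm closure of the definitizable operators. By Theorem \ref{closure}
it consists exactly of the selfadjoint $A$ with
\begin{equation}\label{indzero}
	\ind(A-\lambda)=0 \quad\text{whenever } A-\lambda \text{ is semi-Fredholm} \,.
\end{equation}
This is a Krein space counterpart of the description of the limits of algebraic operators by
Apostol, Foia\c{s} and Voiculescu; see \cite{AFV1973}, \cite{Voi1974}. As a consequence,
\emph{every} selfadjoint operator with real spectrum is a norm limit of finite sums $\sum t_kE_k$
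with real $t_k$ and mutually orthogonal, selfadjoint projections $E_k$, just as on a Hilbert space.
An example shows that neither of the two theorems carries over to normal operators.

We now describe the route to Theorem \ref{main}. The only obstacle to \eqref{model} are real
points $\lambda$ admitting unit vectors $x_n$ with $(A-\lambda)x_n\to0$ and $[x_n,x_n]\to0$. This
is essentially contained in \cite{LMM1997}. A single such point is easily pushed into the resolvent
set, but there may be a continuum of them, and each perturbation may create new ones. We remove all
of them at once by coupling the operator weakly to definite summands whose spectra are intervals
covering these points. The coupling is a discrete version of Friedrichs' model \cite{Fr1948}.

In general $A$ has no definite summands, so they have to be created. Voiculescu's noncommutative
Weyl--von Neumann theorem provides infinitely many copies of an operator with exact eigenvectors.
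In each copy we move an eigenvalue and tilt its eigenvector until it becomes definite. Enlarging
the spectrum in a corner of a triangular form is a device of Apostol and Morrel \cite{AM1977}. In a
Krein space the opposite corner has to move as well, and this produces new bad points reaching
beyond the intervals just covered. For this reason the endpoints of the intervals are treated
first, by a separate construction.

\section{Separated operators}

All Hilbert and Krein spaces below are complex and separable, and all operators are bounded and
linear. For the basic facts on Krein spaces see \cite{AI}. On a Krein space $\mc K$ we fix a
fundamental symmetry $J$. Norms and the adjoint $X^*$ refer to the scalar product $(x,y)=[Jx,y]$,
so that $X^+=JX^*J$. We call $X$ \emph{selfadjoint} if $X=X^+$ and \emph{Hermitian} if $X=X^*$.
Hence $A$ is selfadjoint if and only if $JA$ is Hermitian. The selfadjoint operators form a real
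Banach space $\mc S(\mc K)$.

The sums $X\oplus Y$ and $X^{(\infty)}=X\oplus X\oplus\cdots$ act on the sum of the underlying
Krein spaces, provided with the sum of their fundamental symmetries. We write $X\kplus Y$ if the
summands are only known to be orthogonal with respect to $[.,.]$. Since all fundamental symmetries
give equivalent norms, the difference is irrelevant in topological statements.

An \emph{approximate eigensequence} of $A$ at $\lambda$ is a sequence of unit vectors $x_n$ with
$(A-\lambda)x_n\to0$. It is called \emph{singular} if $x_n\to0$ weakly. Recall that there is no
singular one if and only if $A-\lambda$ is left semi-Fredholm, i.e.\ has closed range and finite
dimensional kernel. By $\sigma_e(A)$ we denote the set of all $\lambda$ for which $A-\lambda$ is
not Fredholm.

\begin{definition}
	For $A\in\mc S(\mc K)$ the \emph{neutral spectrum} $\sigma_0(A)$ is the set of all
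	$\lambda\in\bb C$ at which $A$ has an approximate eigensequence with $[x_n,x_n]\to0$.
	We call $A$ \emph{separated} if $\sigma_0(A)\cap\bb R=\emptyset$.
\end{definition}

These notions do not depend on $J$. From $\Im\lambda\cdot[x,x]=-\Im[(A-\lambda)x,x]$ we see that at
a nonreal $\lambda$ every approximate eigensequence satisfies $[x_n,x_n]\to0$. Also note that if
$\lambda$ lies in the resolvent set of all but one of the summands of a finite orthogonal sum, then
it is in the neutral spectrum of the sum if and only if it is in that of the remaining summand.

\begin{lemma}\label{usc}
	The set $\sigma_0(A)$ is compact. For closed $F\subseteq\bb C$ the set of all
	$A\in\mc S(\mc K)$ with $\sigma_0(A)\cap F=\emptyset$ is open. In particular, the separated
	operators form an open set.
\end{lemma}
\begin{proof}
	$\sigma_0(A)$ is the set of zeros of
	\[
		\nu(A,\lambda):=\inf_{\|x\|=1}\big(\|(A-\lambda)x\|+|[x,x]|\big) \,.
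	\]
	We have
	\begin{equation}\label{lip}
		|\nu(A,\lambda)-\nu(B,\mu)|\leq\|A-B\|+|\lambda-\mu|,\qquad
		\nu(A,\lambda)\geq|\lambda|-\|A\| \,.
	\end{equation}
	Hence $\sigma_0(A)$ is compact, and $\sigma_0(A)\cap F=\emptyset$ is equivalent to the open
	condition $\inf_{\lambda\in F}\nu(A,\lambda)>0$.
\end{proof}

The next assertion follows from the local spectral theory in \cite{LMM1997}. We include a direct
proof.

\begin{proposition}\label{struct}
	$A\in\mc S(\mc K)$ is separated if and only if, up to an isomorphism of Krein spaces, it has
	the form \eqref{model}. Some of the summands may be absent.
\end{proposition}
\begin{proof}
	In \eqref{model} a real point belongs to the spectrum of at most one summand, and this summand
	acts on a Hilbert or anti-Hilbert space. So these operators are separated.

	Let $A$ be separated. For small $\tau>0$ the strips $0<\pm\Im\lambda<\tau$ do not meet
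	$\sigma_0(A)$. Thus they contain no approximate eigenvalue, and in particular no boundary point
	of $\sigma(A)$. Being connected and unbounded, they lie in $\rho(A)$. The Riesz projections
	for the parts of $\sigma(A)$ in the upper and in the lower half plane are adjoint to each
	other. Therefore their ranges are neutral, and $[.,.]$ puts them in duality. Identifying the
	second range with the first by this duality, we see that on their sum $A$ acts as $h(T)$ with
	$\sigma(T)\subseteq\bb C^+$.

	Let $\Delta_\pm$ be the set of all real $\lambda$ at which there is an approximate
	eigensequence with $\pm[x_n,x_n]\geq0$ for all $n$. Both sets are closed. Their union is
	$\sigma(A)\cap\bb R$, because $J(A-\lambda)$ is Hermitian for real $\lambda$. Suppose that
	$\lambda\in\Delta_+\cap\Delta_-$, with sequences $(x_n)$ and $(y_n)$. Multiplying $y_n$ by
	unimodular scalars we achieve $\Re(x_n,y_n)=0$. Then $x_n\cos\theta+y_n\sin\theta$ is a unit
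	vector for all real $\theta$, and it is neutral for some $\theta=\theta_n$. This contradicts
	$\lambda\notin\sigma_0(A)$. Hence $\Delta_+$ and $\Delta_-$ are disjoint spectral sets. Their
	Riesz projections are selfadjoint, so the ranges $\mc K_\pm$ are Krein spaces. It remains to
	show that $\pm[.,.]$ is nonnegative on $\mc K_\pm$. By symmetry we only consider $\mc K_+$
	and $A_+:=A|_{\mc K_+}$.

	There exists $c>0$ such that $\|(A_+-t)y\|\geq c\|y\|$ for all $t\in\bb R$ and all
	$y\in\mc K_+$ with $[y,y]\leq0$, since otherwise we would find a point in
	$\sigma(A_+)\cap\Delta_-$. Fix $x\in\mc K_+$, let $0<\eta<c/2$, and set
	$y_t:=(A_+-t-i\eta)^{-1}x$. If $[y_t,y_t]\leq0$, then $c\|y_t\|\leq\|x\|+\eta\|y_t\|$, and so
	$\|y_t\|\leq2\|x\|/c$. As $\|y_t\|=O(1/|t|)$ for $|t|\to\infty$, uniformly in $\eta$, we get
	$[y_t,y_t]\geq-C/(1+t^2)$ with $C$ independent of $t$ and $\eta$. The identity
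	$\frac\eta\pi\int_{\bb R}((z-t)^2+\eta^2)^{-1}dt=1$ holds for $|\Im z|<\eta$. By the
	Riesz--Dunford calculus,
	\[
		[x,x]=\frac\eta\pi\int_{\bb R}[y_t,y_t]\,dt\geq-C\eta \,,
	\]
	and $\eta\to0$ gives $[x,x]\geq0$.
\end{proof}

\begin{remark}\label{tri}
	Let $\mc L$ be a closed neutral subspace which is invariant under $A\in\mc S(\mc K)$. With
	respect to $(.,.)$ the space $\mc K$ is the orthogonal sum of $\mc L$,
	$\mc K_1:=(\mc L+J\mc L)^\bot$ and $J\mc L$. The subspace $\mc L^{[\bot]}=\mc L+\mc K_1$ is
	invariant, too. Identifying $J\mc L$ with $\mc L$ by means of $J$ we obtain
	\begin{equation}\label{triform}
		J=\begin{pmatrix}0&0&I\\0&J_1&0\\I&0&0\end{pmatrix},\qquad
		A=\begin{pmatrix}D&*&*\\0&A_1&*\\0&0&D^*\end{pmatrix} \,,
	\end{equation}
	where $A_1$ is selfadjoint on the Krein space $\mc K_1\simeq\mc L^{[\bot]}/\mc L$.

	We may replace $D,D^*$ by $D',D'^*$ for any operator $D'$, and $A_1$ by any
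	$A_1'\in\mc S(\mc K_1)$, while keeping the other entries. The result is selfadjoint, and its
	distance from $A$ is $\max(\|D-D'\|,\|A_1-A_1'\|)$.

	If $D-\lambda$ and $D^*-\lambda$ are invertible, then $A-\lambda$ is invertible (Fredholm of
	index zero) if and only if $A_1-\lambda$ is. In this case $\lambda\in\sigma_0(A)$ implies
	$\lambda\in\sigma_0(A_1)$. In fact, an approximate eigensequence $x_n=(\xi_n,y_n,\zeta_n)$ at
	$\lambda$ satisfies $\zeta_n\to0$, $(A_1-\lambda)y_n\to0$ and $\|\xi_n\|\leq C\|y_n\|+o(1)$.
	So $\liminf\|y_n\|>0$ and $[x_n,x_n]=[y_n,y_n]+o(1)$.
\end{remark}

\section{Removing neutral spectrum}

Outside of the essential spectrum, analytic perturbation theory is sufficient.

\begin{lemma}\label{fred}
	Let $A\in\mc S(\mc K)$, and let $\Delta\subseteq\bb R\setminus\sigma_e(A)$ be compact. Then
	$\sigma_0(A+sJ)\cap\Delta=\emptyset$ for all sufficiently small $s>0$.
\end{lemma}
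\begin{proof}
	By compactness it is enough to treat a real neighbourhood $U$ of a given $\lambda_0\in\Delta$.
	The operators $P(\lambda):=J(A-\lambda)$, $\lambda\in\bb R$, are Hermitian, and $P(\lambda_0)$
	is Fredholm. By Rellich's theorem (\cite{Kato}, Chapter VII, \S\S1 and 3) we find $U$ and $r>0$
	such that for $\lambda\in U$ the spectral subspace of $P(\lambda)$ for $(-r,r)$ has a finite,
	possibly empty, orthonormal basis of eigenvectors $e_k(\lambda)$ with eigenvalues
	$\mu_k(\lambda)$. Here $e_k$ and $\mu_k$ are real analytic, and $\mu_k(\lambda_0)=0$. After
	shrinking $U$, every $\mu_k$ which does not vanish identically satisfies
	\begin{equation}\label{slope}
		(\lambda-\lambda_0)\,\mu_k(\lambda)\,\mu_k'(\lambda)>0,\qquad
		\lambda\in U\setminus\{\lambda_0\} \,.
	\end{equation}
	Let $0<s<r$ and $\lambda\in U$. Then $J(A+sJ-\lambda)=P(\lambda)+s$ is Fredholm, and its kernel
	is spanned by the $e_k(\lambda)$ with $\mu_k(\lambda)=-s$. For two such indices $k,l$,
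	differentiating $Pe_k=\mu_ke_k$ and taking the scalar product with $e_l$ gives
	\[
		[e_k(\lambda),e_l(\lambda)]=-\mu_k'(\lambda)\,\delta_{kl} \,.
	\]
	By \eqref{slope} these $\mu_k'(\lambda)$ are nonzero and of the same sign. Hence the kernel is
	definite. Every approximate eigensequence of $A+sJ$ at $\lambda$ has a subsequence converging
	to a unit vector of this kernel. Thus $\lambda\notin\sigma_0(A+sJ)$.
\end{proof}

\begin{corollary}\label{baire}
	The operators $A$ with
	\begin{equation}\label{prep}
		\bb Q\subseteq\rho(A)\quad\text{and}\quad\sigma_0(A)\cap\bb R\subseteq\sigma_e(A)
	\end{equation}
	are dense in $\mc S(\mc K)$.
\end{corollary}
\begin{proof}
	For $t\in\bb Q$ the set of all $A$ with $t\in\rho(A)$ is open. It is dense, because the
	Hermitian operator $J(A-t)$ is a limit of invertible Hermitian operators.

	Let $\Delta$ be a compact interval with rational endpoints. In the open set of all $A$ with
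	$\Delta\cap\sigma_e(A)=\emptyset$ consider those with $\Delta\cap\sigma_0(A)\neq\emptyset$.
	By Lemmas \ref{usc} and \ref{fred} they form a relatively closed subset without interior
	points, which is therefore nowhere dense in $\mc S(\mc K)$. An operator violating the second
	condition in \eqref{prep} belongs to one of these countably many subsets. So the assertion
	follows from Baire's theorem.
\end{proof}

Inside the essential spectrum we shall make use of definite summands.

\begin{definition}\label{covdef}
	A selfadjoint operator is called \emph{covered} if it can be written as
	$B\kplus R_1\kplus\cdots\kplus R_m$, $m\geq1$, such that
	\begin{enumerate}[$(i)$]
	\item $B$ acts on an infinite dimensional Krein space, and $R_j$ acts on a Hilbert space with
	scalar product $s_j[.,.]$, where $s_j\in\{1,-1\}$,
	\item the spectra $\sigma(R_j)$ are pairwise disjoint intervals of positive length, whose
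	endpoints belong to $\rho(B)$,
	\item $\sigma_0(B)\cap\bb R\subseteq\sigma(R_1)\cup\dots\cup\sigma(R_m)$.
	\end{enumerate}
\end{definition}

\begin{proposition}\label{absorb}
	Every covered operator is a norm limit of separated operators.
\end{proposition}
\begin{proof}
	Changing the fundamental symmetry we can write our operator as
	$A=B\oplus R_1\oplus\dots\oplus R_m$. Let $J_B$ be the fundamental symmetry on the space of
	$B$, and let $\mc H$ be the corresponding Hilbert space. Let $\ell$ be the maximal length of
	the intervals $\sigma(R_j)$, and let $d>0$ be a lower bound for their mutual distances.

	For $n\in\bb N$ set $\gamma:=\ell/n$, and divide $\sigma(R_j)$ into $n$ disjoint intervals of
	equal length with midpoints $t_{j1},\dots,t_{jn}$. The corresponding spectral subspaces of
	$R_j$ are infinite dimensional, so each of them can be identified unitarily with $\mc H$.
	Vectors then take the form $x=(y,(v_{jk}))$ with entries in $\mc H$, and
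	\[
		[x,x]=(J_By,y)+\sum_{j,k}s_j\|v_{jk}\|^2 \,.
	\]
	We define a selfadjoint operator $A_n$ by
	\[
		A_nx:=\Big(By+\gamma J_B\sum_{j,k}v_{jk},\ \big(t_{jk}v_{jk}+\gamma s_jy\big)_{j,k}\Big) \,.
	\]
	It satisfies $\|A_n-A\|\leq\gamma/2+\gamma\sqrt{mn}$, which tends to zero for $n\to\infty$.

	Let $F$ be the complement in $\bb R$ of the interiors of the intervals $\sigma(R_j)$. At an
	endpoint of $\sigma(R_j)$ only the definite summand $R_j$ has spectrum, and outside of the
	intervals only $B$ has. So $(iii)$ gives $\sigma_0(A)\cap F=\emptyset$. By Lemma \ref{usc},
	for all large $n$ we have $\sigma_0(A_n)\cap F=\emptyset$, and also $mn\gamma^2\leq d^2$.

	Fix such an $n$, let $\lambda\in\sigma(R_j)$, and let $x$ run through an approximate
	eigensequence of $A_n$ at $\lambda$. Then
	\[
		\gamma\|y\|=|t_{lk}-\lambda|\,\|v_{lk}\|+o(1)\quad\text{for all } l,k \,.
	\]
	Set $p:=\sum_k\|v_{jk}\|^2$ and $q:=\sum_{l\neq j}\sum_k\|v_{lk}\|^2$. There is a $k$ with
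	$|t_{jk}-\lambda|\leq\gamma/2$, whereas $|t_{lk}-\lambda|\geq d$ for $l\neq j$. Therefore,
	\[
		\|y\|^2\leq\frac p4+o(1),\qquad
		q\leq\frac{mn\gamma^2}{d^2}\|y\|^2+o(1)\leq\frac p4+o(1) \,.
	\]
	From $p+q+\|y\|^2=1$ we get $p\geq\frac23-o(1)$, and
	\[
		s_j[x,x]\geq p-q-\|y\|^2\geq\frac13-o(1) \,.
	\]
	Hence $\lambda\notin\sigma_0(A_n)$, and $A_n$ is separated.
\end{proof}

\section{Multiple copies}

We shall use Voiculescu's theorem in the following form; see \cite{Voi1976} or \cite{Dav},
Section II.5. Let $\mf A$ be a separable $C^*$-algebra of operators on a separable Hilbert space
$\mc H$ with $I\in\mf A$. Let $\pi$ be a unital representation of $\mf A$ on a separable Hilbert
space $\mc H_\pi$ which annihilates the compact operators in $\mf A$. Then there are unitary
$U_n:\mc H\oplus\mc H_\pi\to\mc H$ such that $\|U_n(X\oplus\pi(X))U_n^*-X\|\to0$ for all
$X\in\mf A$.

\begin{lemma}\label{copies}
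	Let $A\in\mc S(\mc K)$, and let $(\lambda_j,c_j)$ be a nonempty, at most countable family.
	Assume that for each $j$ there is a singular approximate eigensequence of $A$ at $\lambda_j$
	with $[x_n,x_n]\to c_j$. Then there exists a selfadjoint operator $M$ on a Krein space $\mc M$
	such that
	\begin{enumerate}[$(i)$]
	\item $\sigma(M)\subseteq\sigma_e(A)$,
	\item there are unit vectors $u_j\in\mc M$ with $Mu_j=\lambda_ju_j$ and $[u_j,u_j]=c_j$,
	\item there are linear bijections $U_n:\mc K\oplus\mc M^{(\infty)}\to\mc K$, preserving both
	$(.,.)$ and $[.,.]$, with $\|U_n(A\oplus M^{(\infty)})U_n^{-1}-A\|\to0$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	Let $\mf A$ be the unital $C^*$-algebra on $(\mc K,(.,.))$ generated by $A$ and $J$. For the
	$j$-th sequence, the limit of $(Xx_n,x_n)$ along a free ultrafilter defines a state of $\mf A$
	which vanishes on the ideal of compact operators in $\mf A$. Its GNS representation $\pi_j$
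	vanishes on this ideal, too. Let $u_j$ be the cyclic vector, and set $\pi:=\bigoplus_j\pi_j$
	and $M:=\pi(A)$. The space of $\pi$ becomes a Krein space $\mc M$ with fundamental symmetry
	$\pi(J)$, and $M$ is selfadjoint. Since $\pi$ factors through the image of $\mf A$ in the
	Calkin algebra, $(i)$ holds. Evaluating the $j$-th state at $(A-\lambda_j)^*(A-\lambda_j)$ and
	at $J$ gives $(ii)$.

	Voiculescu's theorem for $\pi^{(\infty)}$ yields unitary $U_n$ with the convergence required
	in $(iii)$, and with $J_n:=U_n(J\oplus\pi(J)^{(\infty)})U_n^*\to J$. The operators
	$X_n:=\frac12(I+JJ_n)$ tend to $I$ and satisfy $X_nJ_n=JX_n$. For large $n$ the unitary factors
	$V_n$ in their polar decompositions have the same two properties. Replacing $U_n$ by $V_nU_n$
	we achieve $J_n=J$.
\end{proof}

In the next lemma it is important that a neutral eigenvector can be moved at a cost which does
not depend on the size of the resolvent.

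\begin{lemma}\label{move}
	Let $M$ be selfadjoint, $Mu=\lambda u$ with $\lambda\in\bb R$ and $\|u\|=1$, and set
	$c:=[u,u]$. For $\epsilon>0$ set $r:=\epsilon$ if $c=0$, and $r:=\epsilon|c|$ otherwise. Then
	there exist a norm continuous family of selfadjoint operators $M(t)$,
	$t\in[\lambda-r,\lambda+r]$, and a sign $s\in\{1,-1\}$ with the following properties.
	\begin{enumerate}[$(i)$]
	\item $\|M(t)-M\|\leq\epsilon$ and $\sigma(M(t))\subseteq\sigma(M)\cup\{t\}$. If
	$t\notin\sigma(M)$, then the Riesz projection of $M(t)$ at $t$ has rank at most two.
	\item For every $\delta>0$ there are a unit vector $w$ with $s[w,w]>0$ and selfadjoint
	operators $M_\delta(t)$ such that $\|M_\delta(t)-M(t)\|\leq\delta$ and $M_\delta(t)w=tw$ for
	all $t$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	If $c\neq0$, then $E:=c^{-1}[.,u]u$ is a selfadjoint projection of norm $1/|c|$ which commutes
	with $M$. We take $M_\delta(t)=M(t):=M+(t-\lambda)E$, $w:=u$ and $s:=c/|c|$.

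	If $c=0$, then we write $M$ in the form \eqref{triform} with $\mc L=\bb Cu$. The diagonal is
	$(\lambda,M_1,\lambda)$, and $\sigma(M_1)\subseteq\sigma(M)$. Let $M(t)$ arise by changing the
	diagonal to $(t,M_1,t)$. Then $(i)$ follows from Remark \ref{tri}; for $t\notin\sigma(M)$ the
	Riesz projection at $t$ is triangular with diagonal $(1,0,1)$.

	For $\theta>0$ the unit vector $w:=(u+\theta Ju)/\sqrt{1+\theta^2}$ satisfies
	$[w,w]=2\theta/(1+\theta^2)>0$. Set $Q:=I-(.,w)w$ and $P_t:=J(M(t)-t)$. The operator
	$t+JQP_tQ$ is selfadjoint and maps $w$ to $tw$. Since $P_t$ is Hermitian with $P_tu=0$, we have
	$QP_tQ\to P_t$ for $\theta\to0$, uniformly in $t$. So $(ii)$ holds with $s=1$ and
	$M_\delta(t):=t+JQP_tQ$ for a sufficiently small $\theta$.
\end{proof}

\begin{proposition}\label{cover}
	Assume that $A\in\mc S(\mc K)$ satisfies \eqref{prep} and that
	$\Sigma:=\sigma_e(A)\cap\bb R$ is not empty. Then $A$ is a norm limit of covered operators.
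\end{proposition}
\begin{proof}
	Let $\epsilon>0$.

	\emph{Step 1: The intervals.}
	For $\lambda\in\Sigma$, Weyl's criterion for the Hermitian operator $J(A-\lambda)$ gives a
	singular approximate eigensequence at $\lambda$. We may assume that $[x_n,x_n]$ has a limit
	$c(\lambda)$. Set $r(\lambda):=\epsilon$ if $c(\lambda)=0$, and
	$r(\lambda):=\epsilon|c(\lambda)|$ otherwise. The intervals
	$(\lambda-r(\lambda),\lambda+r(\lambda))$ cover the compact set $\Sigma$, and $\Sigma$ contains
	no rational number. Take the cells of a sufficiently fine rational grid which meet $\Sigma$,
	and shorten them slightly. In this way we obtain pairwise disjoint intervals $[a_j,b_j]$,
	$j=1,\dots,m$, with rational endpoints, and points $\lambda_j\in\Sigma$, such that
	\[
		\Sigma\subseteq V:=\bigcup_j(a_j,b_j),\qquad
		[a_j,b_j]\subseteq[\lambda_j-r(\lambda_j),\lambda_j+r(\lambda_j)] \,.
	\]
	Let $M$ be as in Lemma \ref{copies} for the pairs $(\lambda_j,c(\lambda_j))$. Then
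	$\sigma(M)\cap\bb R\subseteq V$. By $(iii)$ of that lemma it suffices to find a covered
	operator within distance $3\epsilon$ of $A\oplus M^{(\infty)}$.

	Let $M_j(t)$, $M_{j,\delta}(t)$ and $s_j$ be given by Lemma \ref{move} for the eigenvector
	$u_j$. Around the $2m$ endpoints $e$ we choose pairwise disjoint closed discs $\bb D_e$ with
	centre $e$ and a common radius $r_0>0$ which lie in $\rho(A)$, and hence in $\rho(M)$.

	\emph{Step 2: Copies for the endpoints.}
	Let $e\in\{a_j,b_j\}$. For a sufficiently small $\delta\leq\epsilon$ the operator
	$C_e:=M_{j,\delta}(e)$ has its real spectrum in $V\cup\bb D_e$, has no spectrum on
	$\partial\bb D_e$, and its Riesz projection for $\bb D_e$ has rank at most two. This follows
	from Lemma \ref{move}, $(i)$, the upper semicontinuity of the spectrum and the continuity of
	Riesz projections. Moreover, $C_ew_e=ew_e$ for a unit vector $w_e$ with $s_j[w_e,w_e]>0$.

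	Let $B_e$ be the restriction of $C_e$ to $\{w_e\}^{[\bot]}$. Its Riesz projection for
	$\bb D_e$ is selfadjoint and has rank at most one. So $B_e$ has at most one spectral point $e'$
	in $\bb D_e$. If $e'$ exists, then it is a real, algebraically simple eigenvalue with a
	definite eigenvector. Consequently,
	\begin{equation}\label{eprime}
		\sigma(B_e^{(\infty)})\cap\bb R\subseteq V\cup\{e'\},\qquad
		e'\notin\sigma_0(B_e^{(\infty)}) \,.
	\end{equation}

	Now choose $\tau\in(0,r_0)$ such that for all endpoints $e$ we have
	$\tau\leq\epsilon|[w_e,w_e]|$ and, if $e'$ exists, $\tau\neq|e-e'|$. With a dense sequence
	$(t_n)$ in $[e-\tau,e+\tau]$ we form
	\begin{equation}\label{endcop}
		\bigoplus_n\Big(C_e+(t_n-e)\frac{[.,w_e]}{[w_e,w_e]}\,w_e\Big)
		=\tilde R_e\kplus B_e^{(\infty)} \,.
	\end{equation}
	Here $\tilde R_e=\diag(t_n)$ acts on the closed span of the copies of $w_e$. On this span
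	$s_j[.,.]$ is uniformly positive, and $\sigma(\tilde R_e)=[e-\tau,e+\tau]$. The distance of
	\eqref{endcop} from $M^{(\infty)}$ is at most $3\epsilon$.

	\emph{Step 3: Copies for the intervals.}
	Set $W:=\bigcup_j(a_j-\tau,b_j+\tau)$. Fix $j$, and let $(t_n)$ now be dense in $[a_j,b_j]$.
	For $z\notin\sigma(M)\cup[a_j,b_j]$ the resolvent $(M_j(t)-z)^{-1}$ is continuous, and hence
	bounded, in $t\in[a_j,b_j]$. So the real spectrum of $\bigoplus_nM_j(t_n)$ lies in
	$V\cup[a_j,b_j]\subseteq W$. Since $\bb R\setminus W$ is closed, for a sufficiently small
	$\delta'\leq\epsilon$ also
	\begin{equation}\label{intcop}
		\bigoplus_nM_{j,\delta'}(t_n)=R_j'\kplus B_j'
	\end{equation}
	has its real spectrum in $W$. Here $R_j'=\diag(t_n)$ acts on the closed span of the copies of
	the vector $w$ from Lemma \ref{move}, $(ii)$. Again $s_j[.,.]$ is uniformly positive on this
	span, and $\sigma(R_j')=[a_j,b_j]$. The distance of \eqref{intcop} from $M^{(\infty)}$ is at
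	most $2\epsilon$.

	\emph{Step 4: The sum.}
	Form the direct sum of $A$ and the $3m$ operators \eqref{endcop} and \eqref{intcop}. After
	renumbering the copies, it lies within distance $3\epsilon$ of $A\oplus M^{(\infty)}$. It
	equals $B\kplus R_1\kplus\cdots\kplus R_m$, where
	$R_j:=\tilde R_{a_j}\kplus R_j'\kplus\tilde R_{b_j}$, and where $B$ is the orthogonal sum of
	$A$, the $B_e^{(\infty)}$ and the $B_j'$. Condition $(i)$ of Definition \ref{covdef} is clear.
	The intervals $\sigma(R_j)=[a_j-\tau,b_j+\tau]$ are pairwise disjoint, because $\tau<r_0$.

	Let $\lambda\in\bb R\setminus W$. If $\lambda$ is one of the points $e'$, then
	$B_e^{(\infty)}$ is the only summand of $B$ with spectrum at $\lambda$, and
	$\lambda\notin\sigma_0(B)$ by \eqref{eprime}. Otherwise only $A$ can have spectrum at
	$\lambda$, and $\lambda\notin\sigma_0(B)$ because $\sigma_0(A)\cap\bb R\subseteq\Sigma\subseteq W$.
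	This shows $(iii)$. Finally, an endpoint of $\sigma(R_j)$ lies outside of $W$, belongs to some
	$\bb D_e\subseteq\rho(A)$, and differs from $e'$. So it belongs to $\rho(B)$, and $(ii)$ holds.
\end{proof}

\section{Spectral Theorem}

\begin{theorem}\label{main}
	Let $\mc K$ be a separable Krein space. The selfadjoint operators on $\mc K$ which, up to an
	isomorphism of Krein spaces, have the form
	\[
		A_+\kplus A_-\kplus h(T)
	\]
	with $A_+$ selfadjoint on a Hilbert space, $A_-$ selfadjoint on an anti-Hilbert space,
	$\sigma(A_+)\cap\sigma(A_-)=\emptyset$ and $\sigma(T)\subseteq\bb C^+$, constitute a norm open
	and norm dense subset of $\mc S(\mc K)$.
\end{theorem}
\begin{proof}
	By Proposition \ref{struct} these are the separated operators, and by Lemma \ref{usc} they form
	an open set. In view of Corollary \ref{baire} it remains to approximate an operator $A$
	satisfying \eqref{prep}. If $\sigma_e(A)\cap\bb R=\emptyset$, then $A$ itself is separated.
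	Otherwise we apply Proposition \ref{cover} and then Proposition \ref{absorb}.
\end{proof}

\begin{remark}
	The four parts of the spectrum of a separated operator $A$ are disjoint. Hence $A$ determines
	$A_+$ and $A_-$ up to unitary equivalence and $T$ up to similarity. Conversely, these data
	determine $A$ up to isomorphism, because $\diag(S,(S^*)^{-1})$ preserves the inner product in
	\eqref{hyp} for every invertible $S$. No restriction other than $\sigma(T)\subseteq\bb C^+$ is
	imposed on $T$.

	Compact perturbations would not suffice in Theorem \ref{main}. If $\mc K$ contains an infinite
	dimensional neutral subspace, then $0\in\sigma_0(A)$ for every compact $A\in\mc S(\mc K)$.
\end{remark}

For a separated $A$ let $\mc F_A$ be the algebra of all $\phi$ which consist of a bounded Borel
function on $\sigma(A)\cap\bb R$ and a germ of a holomorphic function at $\sigma(A)\setminus\bb R$.
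We provide it with the involution $\phi^\#(z):=\overline{\phi(\bar z)}$. By $E_\pm$ we denote the
spectral measure of $A_\pm$.

\begin{corollary}\label{calc}
	For all $A$ in an open and dense subset of $\mc S(\mc K)$, namely for all separated $A$, the
	following holds.
	\begin{enumerate}[$(i)$]
	\item The mapping
	\[
		\phi\mapsto\phi(A):=\int\phi\,dE_+\kplus\int\phi\,dE_-\kplus\diag\big(\phi(T),\phi(T^*)\big)
	\]
	is a $*$-homomorphism from $\mc F_A$ into the bicommutant $\{A\}''$ which extends the
	Riesz--Dunford calculus.
	\item There are a maximal nonnegative and a maximal nonpositive subspace, orthogonal to each
	other, which are invariant under all operators commuting with $A$.
	\end{enumerate}
\end{corollary}
\begin{proof}
	An operator commuting with $A$ leaves the four Riesz subspaces $\mc K_+$, $\mc K_-$,
	$\mc H\times\{0\}$ and $\{0\}\times\mc H$ invariant. So $(i)$ follows from the Hilbert space
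	spectral theorem and from $\phi(T^*)^*=\phi^\#(T)$. In $(ii)$ take
	$\mc K_\pm+(\mc H\times\{0\})$. These subspaces are semidefinite and orthogonal to each other.
	They are maximal, because they project onto the respective components
	$\mc K_\pm+\{(x,\pm x):x\in\mc H\}$ of a fundamental decomposition.
\end{proof}

Krein and Langer \cite{KL1978} solved the following equation for a compact and nonnegative
coefficient $C$. The passage from an invariant subspace to a solution is due to them; see also
\cite{langer1976}.

\begin{corollary}
	Among all pairs $(B,C)$ of Hermitian operators on a separable Hilbert space $\mc H$ there is a
	norm open and norm dense set for which $Z^2+BZ+C=0$ has a bounded solution $Z$. For these pairs
	\[
		\lambda^2+\lambda B+C=(\lambda+B+Z)(\lambda-Z),\qquad\lambda\in\bb C \,.
	\]
\end{corollary}
\begin{proof}
	The selfadjoint operators on the Krein space in \eqref{hyp} are the matrices
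	\[
		A(X,G,D):=\begin{pmatrix}X&G\\D&X^*\end{pmatrix},\qquad G=G^*,\ D=D^* \,.
	\]
	If $G$ is close to $I$, then $\diag(G^{-1/2},G^{1/2})$ is a Krein space isomorphism close to
	the identity, and conjugation with it turns the entry $G$ into $I$. By Theorem \ref{main} the
	pairs $(X,D)$ with separated $A:=A(X,I,D)$ are therefore open and dense. The mapping
	\[
		(X,D)\mapsto(B,C):=(-X-X^*,\,X^*X-D)
	\]
	is continuous, open and onto, since $(X,D)\mapsto(B,C,X-X^*)$ is a homeomorphism. So the
	corresponding pairs $(B,C)$ are open and dense as well.

	For such a pair let $\mc N$ be a maximal nonnegative subspace invariant under $A$. Suppose that
	$z_n=(x_n,y_n)\in\mc N$ with $x_n\to0$ and $\|y_n\|=1$. Then $[z_n,z_n]\to0$ and
	$[Az_n,z_n]\to1$, contradicting the Cauchy--Schwarz inequality on $\mc N$. Hence $\mc N$ is the
	graph of a bounded operator $Y$ with closed domain. If $y$ is orthogonal to this domain, then
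	$(0,y)$ is neutral and orthogonal to $\mc N$. Maximality gives $(0,y)\in\mc N$, i.e.\ $y=0$.
	So $Y$ is defined on all of $\mc H$. Invariance of its graph means $Y(X+Y)=D+X^*Y$, which is
	the asserted equation for $Z:=X+Y$.
\end{proof}

\begin{corollary}
	The group of all operators $U$ on $\mc K$ with $U^+=U^{-1}$ contains a norm open and norm dense
	set of operators of the form
	\[
		U_+\kplus U_-\kplus\diag\big(V,(V^*)^{-1}\big) \,.
	\]
	Here $U_+$ and $U_-$ are unitary on a Hilbert and an anti-Hilbert space, respectively, their
	spectra are disjoint, and $V$ is invertible with spectral radius less than one.
\end{corollary}
\begin{proof}
	The Cayley transform $A\mapsto(A-i)(A+i)^{-1}$ is a homeomorphism from the open set of all
	$A\in\mc S(\mc K)$ with $\pm i\in\rho(A)$ onto the open set of all $U$ in our group with
	$1\in\rho(U)$. It maps separated operators to operators of the asserted form. By Theorem
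	\ref{main} we only have to show that the $U$ with $1\in\rho(U)$ are dense.

	We use the Potapov--Ginzburg transform; cf.\ \cite{AI}. With $P_\pm:=\frac12(I\pm J)$ the
	operator $W:=(P_+U+P_-)(P_++P_-U)^{-1}$ is unitary with respect to $(.,.)$, and
	$U=(P_+W+P_-)(P_++P_-W)^{-1}$. By the spectral theorem there are Hilbert space unitary
	operators $W'$ with $1\in\rho(W')$ arbitrarily close to $W$. Then
	$U':=(P_+W'+P_-)(P_++P_-W')^{-1}$ preserves $[.,.]$ and is close to $U$, hence invertible.
	Moreover, $U'-I=J(W'-I)(P_++P_-W')^{-1}$ is invertible.
\end{proof}

\section{Limits of definitizable operators}

By the theorem of Apostol, Foia\c{s} and Voiculescu, an operator $T$ on a separable Hilbert space
is a norm limit of algebraic operators if and only if $\ind(T-\lambda)=0$ whenever $T-\lambda$ is
semi-Fredholm; see \cite{AFV1973}, \cite{Voi1974} or \cite{Her}, Chapter 6. Applied to a
selfadjoint operator on a Krein space, this theorem does not give selfadjoint approximants. We
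shall apply it to the operator $T$ in \eqref{model} instead. As an approximation may create
nonzero indices, we need a refinement of Theorem \ref{main}.

\begin{lemma}\label{sepind}
	If $A\in\mc S(\mc K)$ satisfies \eqref{indzero}, then it is a norm limit of separated operators
	satisfying \eqref{indzero}.
\end{lemma}
\begin{proof}
	For $\dim\mc K<\infty$ this is Theorem \ref{main}. Otherwise set
	\[
		\nu_e(A,\lambda):=\inf\,\liminf_{n\to\infty}\big(\|(A-\lambda)x_n\|+|[x_n,x_n]|\big) \,,
	\]
	where the infimum runs over all weakly null sequences of unit vectors. This function also
	satisfies \eqref{lip}, so its set of zeros $\Gamma$ is compact. By a diagonal argument, at each
	point of $\Gamma$ there is a singular approximate eigensequence with $[x_n,x_n]\to0$. A nonreal
	$\lambda$ lies outside of $\Gamma$ if and only if $A-\lambda$ is left semi-Fredholm. By
	\eqref{indzero}, $A-\lambda$ is then Fredholm of index zero, and so is its adjoint
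	$A-\bar\lambda$. Hence $\Gamma$ is symmetric with respect to $\bb R$.

	If $\Gamma=\emptyset$, then $\nu_e(A,.)$ has a positive lower bound. By the homotopy invariance
	of the index, $A'-\lambda$ is then Fredholm of index zero for all selfadjoint $A'$ in a fixed
	neighbourhood of $A$ and all nonreal $\lambda$. Since the index is locally constant, these $A'$
	satisfy \eqref{indzero}, and Theorem \ref{main} applies.

	Let $\Gamma\neq\emptyset$, $\epsilon>0$ and
	$\Omega:=\{\lambda:\dist(\lambda,\Gamma)\leq\epsilon\}$. Choose a dense sequence $(\lambda_n)$
	in $\Gamma$ which assumes each of its values infinitely often, and let $M$ and $u_n$ be given
	by Lemma \ref{copies} for the pairs $(\lambda_n,0)$. It suffices to find a separated operator
	with \eqref{indzero} within distance $2\epsilon$ of $\hat A:=A\oplus M^{(\infty)}$. By
	Lemma \ref{copies} we have $\nu_e(\hat A,.)=\nu_e(A,.)$, and $\hat A-\lambda$ is Fredholm of
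	index zero for nonreal $\lambda\notin\Gamma$.

	Place $u_n$ in the $n$-th copy of $\mc M$. The closed span $\mc L$ of these vectors is neutral
	and invariant. So $\hat A$ has the form \eqref{triform} with $D=\diag(\lambda_n)$ and
	$\sigma(D)=\sigma(D^*)=\Gamma$. By Theorem \ref{main} there is a separated $A_1'$ with
	\[
		\|A_1'-A_1\|<\min\Big(\epsilon,\ \inf_{\lambda\notin\Omega}\nu_e(A,\lambda)\Big) \,.
	\]
	Let $A'$ arise from $\hat A$ by replacing $A_1$ with $A_1'$. For nonreal $\lambda\notin\Omega$
	all operators on the segment from $\hat A-\lambda$ to $A'-\lambda$ are left semi-Fredholm.
	Thus $A'-\lambda$ is Fredholm of index zero, and by Remark \ref{tri} so is $A_1'-\lambda$.

	Choose $\tau\in(0,\epsilon]$ such that $A_1'$ has no spectrum with $0<|\Im\lambda|<\tau$, and
	consider the compact and symmetric set
	\[
		Z:=\{\lambda\in\Omega:|\Im\lambda|\geq\tau\} \,.
	\]
	For each value $\mu$ of the sequence $(\lambda_n)$ the set
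	$Z_\mu:=\{z\in Z:|z-\mu|\leq2\epsilon\}$ contains $\mu+i\epsilon$ or $\mu-i\epsilon$, and these
	sets cover $Z$. As $n$ runs through the indices with $\lambda_n=\mu$, let $z_n$ run through a
	dense subset of $Z_\mu$, each point being repeated infinitely often. Then $D':=\diag(z_n)$
	satisfies $\|D'-D\|\leq2\epsilon$ and $\sigma(D')=\sigma_e(D')=Z$.

	Let $A''$ arise from $A'$ by replacing $D$ with $D'$. We have $\|A''-\hat A\|\leq2\epsilon$,
	and $A''$ is separated by Remark \ref{tri}, because $Z\cap\bb R=\emptyset$. For $\lambda\in Z$
	there are singular approximate eigensequences of $A''$ in $\mc L$ at $\lambda$ and at
	$\bar\lambda$. Hence $A''-\lambda$ is not semi-Fredholm. A nonreal $\lambda\notin Z$ satisfies
	$|\Im\lambda|<\tau$ or $\lambda\notin\Omega$. In both cases $A_1'-\lambda$, and with it
	$A''-\lambda$, is Fredholm of index zero. For real $\lambda$, \eqref{indzero} follows because
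	the index is locally constant.
\end{proof}

\begin{remark}\label{alg}
	Let $T$ be a Hilbert space operator with $(T-\mu_1)\cdots(T-\mu_n)=0$. The kernels of the
	partial products form a chain. With respect to its orthogonal differences, $T$ is upper
	triangular with diagonal entries $\mu_kI$. If we replace the $\mu_k$ by pairwise distinct
	numbers $\mu_k'$, then $T$ changes by at most $\max_k|\mu_k-\mu_k'|$, and the new operator is
	annihilated by the polynomial $\prod_k(z-\mu_k')$, whose zeros are simple.
\end{remark}

\begin{theorem}\label{closure}
	For a selfadjoint operator $A$ on a separable Krein space the following are equivalent.
	\begin{enumerate}[$(i)$]
	\item $A$ is a norm limit of definitizable selfadjoint operators.
	\item $A$ is a norm limit of separated operators of the form $\sum_{k=1}^n\lambda_kE_k$ with
	$\lambda_k\in\bb C$ and bounded projections $E_k$ such that $E_kE_l=0$ for $k\neq l$.
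	\item $\ind(A-\lambda)=0$ for all $\lambda\in\bb C$ such that $A-\lambda$ is semi-Fredholm.
	\end{enumerate}
\end{theorem}
\begin{proof}
	The operators in $(ii)$ are annihilated by nonzero real polynomials. So $(ii)$ implies $(i)$.

	If $A-\lambda$ is semi-Fredholm with nonzero index, then so is $A'-\mu$ for all $A'$ near $A$
	and all $\mu$ near $\lambda$. Thus $\sigma(A')$ contains a disc, whereas a definitizable
	operator has finite nonreal spectrum; see \cite{langer1982}. So $(i)$ implies $(iii)$.

	Assume $(iii)$. By Lemma \ref{sepind} we may suppose that $A$ has the form \eqref{model}. For
	$\lambda\in\bb C^+$ the operator $A-\lambda$ is the direct sum of $T-\lambda$ and an invertible
	operator. Hence all indices of $T$ vanish, and $T$ is a limit of algebraic operators. By
	Remark \ref{alg} it is a limit of operators $T_n$ which are annihilated by polynomials with
	simple zeros. The operators $A_\pm$ are limits of selfadjoint operators $A_{\pm,n}$ with finite
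	spectrum. Then $A_{+,n}\kplus A_{-,n}\kplus h(T_n)$ tends to $A$. It is separated for large
	$n$, and it is annihilated by a polynomial with simple zeros. This gives $(ii)$.
\end{proof}

Condition $(iii)$ holds whenever $\sigma(A)$ has no interior points. It fails for $h(S+2i)$, where
$S$ is the unilateral shift. So the definitizable operators are not dense as soon as both
components of a fundamental decomposition are infinite dimensional.

\begin{corollary}
	Let $\mc E$ be the set of all finite sums $\sum_kt_kE_k$, where $t_k\in\bb R$ and the $E_k$ are
	mutually orthogonal, selfadjoint projections with uniformly definite ranges and $\sum_kE_k=I$.
	If $A\in\mc S(\mc K)$ satisfies \eqref{indzero}, then
	\[
		\dist(A,\mc E)\leq\max\{|\Im\lambda|:\lambda\in\sigma(A)\} \,.
	\]
	In particular, every selfadjoint operator with real spectrum lies in the closure of $\mc E$.
\end{corollary}
\begin{proof}
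	Let $b$ be larger than the maximum on the right. By Theorem \ref{closure} and the upper
	semicontinuity of the spectrum, it suffices to show $\dist(A,\mc E)\leq b$ for a separated
	operator $A=\sum\lambda_kE_k$ as in $(ii)$ of that theorem with spectrum in $|\Im\lambda|<b$.

	Let $\mc L$ be its Riesz subspace for $\bb C^+$, and write $A$ as in \eqref{triform}. Then
	$A_1\simeq A_+\kplus A_-$ is annihilated by a polynomial $q$ with simple real zeros. By
	Remark \ref{alg} there is a $D'$ with $\|D'-D\|\leq b$ which is annihilated by a polynomial $p$
	with simple real zeros different from those of $q$. Replacing $D$ with $D'$ we obtain a
	selfadjoint $A'$ with $\|A'-A\|\leq b$ and $(pqp)(A')=0$. Thus $A'$ is a finite orthogonal sum
	of operators $t+Q$ with $t\in\bb R$, $Q=Q^+$ and $Q^2=0$.

	For such a $Q$ the closure of $\ran Q$ is neutral, and its orthogonal companion is $\ker Q$. In
	the corresponding form \eqref{triform} all entries of $Q$ vanish except for a Hermitian entry
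	$C$ in the upper right corner. Take an invertible Hermitian $C'$ close to $C$, and then a small
	$\delta>0$. The selfadjoint operator
	\[
		\begin{pmatrix}0&0&C'\\0&0&0\\\delta^2C'^{-1}&0&0\end{pmatrix}
	\]
	is close to $Q$ and is annihilated by $z(z^2-\delta^2)$. Its eigenspaces are mutually orthogonal
	Krein spaces. Choosing a fundamental decomposition in each of them, we see that $A'$ lies in
	the closure of $\mc E$.
\end{proof}

Finally, we turn to normal operators, i.e.\ to $N=A+iB$ with commuting selfadjoint $A$ and $B$. In
\cite{Ka2015} such an $N$ is called definitizable if $A$ and $B$ are. If $A$ is separated, then $N$
respects the decomposition \eqref{model}, and on the two definite summands it is a normal operator
in the Hilbert space sense. However, commutativity cannot always be preserved in Theorems
\ref{main} and \ref{closure}. The obstruction is the index of a commuting pair, which we compute
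by means of Curto's matrix; cf.\ \cite{Curto1981}.

\begin{example}
	Let $S_1,S_2$ be the multiplications by the coordinates on the Hardy space of the bidisc, and
	set $A:=h(S_1)$, $B:=h(S_2)$, $N:=A+iB$. Then $N$ is normal. The operator $A-\lambda$ is
	invertible for $|\lambda|>1$. For $|\lambda|<1$ its kernel and cokernel are infinite
	dimensional, so it is not semi-Fredholm for $|\lambda|\leq1$. The same is true for $B$. By
	Theorem \ref{closure} both $A$ and $B$ are limits of definitizable operators.

	For commuting operators $X,Y$ consider
	\[
		\Phi(X,Y):=\begin{pmatrix}X&-Y^*\\Y&X^*\end{pmatrix} \,.
	\]
	The orthogonal complement of the range of the second column is $\{(x,y):Yx=Xy\}$. If $X$ is
	invertible, then this is the range of the first column, and both columns are bounded below.
	So $\Phi(X,Y)$ is invertible in this case.

	For $(X,Y)=(S_1,S_2)$ a comparison of Taylor coefficients shows that this complement again is
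	the range of the first column. The first column is bounded below. The second one has closed
	range, and its kernel consists of the constants. Hence $\Phi(S_1,S_2)$ is Fredholm of index
	one. So is $\Phi(S_1^*,S_2^*)$, which arises from it by permuting rows and columns and changing
	signs. Consequently, $\ind\Phi(A,B)=2$.

	Thus there is an $r>0$ such that $\ind\Phi(A'-\lambda,B')=2$ for all $|\lambda|<r$ and all
	normal $N'=A'+iB'$ with $\|N'-N\|<r$. For all these $N'$ the spectrum of the real part $A'$
	contains the disc $|\lambda|<r$. Hence $A'$ is neither separated nor definitizable.
\end{example}

\begin{thebibliography}{LaMM}

\bibitem[AFV]{AFV1973} \textsc{C.~Apostol, C.~Foia\c{s}, D.~Voiculescu}:
\textit{Some results on non-quasitriangular operators IV,}
Rev.\ Roumaine Math.\ Pures Appl.\ 18 (1973), 487--514.

\bibitem[AM]{AM1977} \textsc{C.~Apostol, B.B.~Morrel}:
\textit{On uniform approximation of operators by simple models,}
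Indiana Univ.\ Math.\ J.\ 26 (1977), 427--442.

\bibitem[AI]{AI} \textsc{T.Ya.~Azizov, I.S.~Iokhvidov}:
\textit{Linear Operators in Spaces with an Indefinite Metric,} Wiley, 1989.

\bibitem[AJT]{AJT2005} \textsc{T.Ya.~Azizov, P.~Jonas, C.~Trunk}:
\textit{Spectral points of type $\pi_+$ and $\pi_-$ of self-adjoint operators in Krein spaces,}
J.\ Funct.\ Anal.\ 226 (2005), 114--137.

\bibitem[C]{Curto1981} \textsc{R.E.~Curto}:
\textit{Fredholm and invertible $n$-tuples of operators. The deformation problem,}
Trans.\ Amer.\ Math.\ Soc.\ 266 (1981), 129--159.

\bibitem[D]{Dav} \textsc{K.R.~Davidson}:
\textit{$C^*$-Algebras by Example,} Fields Institute Monographs 6, Amer.\ Math.\ Soc., 1996.

\bibitem[F]{Fr1948} \textsc{K.O.~Friedrichs}:
\textit{On the perturbation of continuous spectra,}
Comm.\ Pure Appl.\ Math.\ 1 (1948), 361--406.

\bibitem[H]{Her} \textsc{D.A.~Herrero}:
\textit{Approximation of Hilbert Space Operators, Vol.\ 1,} 2nd edition, Longman, 1989.

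\bibitem[K1]{Ka2015} \textsc{M.~Kaltenb\"ack}:
\textit{Spectral Theorem for definitizable normal linear operators on Krein spaces,}
arXiv:1503.02263.

\bibitem[K2]{Ka2016} \textsc{M.~Kaltenb\"ack}:
\textit{Definitizability of normal operators on Krein spaces and their functional calculus,}
arXiv:1601.03873.

\bibitem[Ka]{Kato} \textsc{T.~Kato}:
\textit{Perturbation Theory for Linear Operators,} 2nd edition, Springer, 1976.

\bibitem[KST]{KST2020} \textsc{E.~Kissin, V.S.~Shulman, Yu.~Turovskii}:
\textit{Pontryagin-Krein Theorem: Lomonosov's proof and related results,} arXiv:2005.02745.

\bibitem[KL]{KL1978} \textsc{M.G.~Krein, H.~Langer}:
\textit{On some mathematical principles in the linear theory of damped oscillations of
continua I, II,} Integral Equations Operator Theory 1 (1978), 364--399, 539--566.

\bibitem[LaMM]{LaMaMa1995} \textsc{P.~Lancaster, A.~Markus, V.~Matsaev}:
\textit{Definitizable operators and quasihyperbolic operator polynomials,}
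J.\ Funct.\ Anal.\ 131 (1995), 1--28.

\bibitem[L1]{langer1976} \textsc{H.~Langer}:
\textit{Factorization of operator pencils,} Acta Sci.\ Math.\ (Szeged) 38 (1976), 83--96.

\bibitem[L2]{langer1982} \textsc{H.~Langer}:
\textit{Spectral functions of definitizable operators in Krein spaces,}
Lecture Notes in Math.\ 948, Springer, 1982, 1--46.

\bibitem[LMM]{LMM1997} \textsc{H.~Langer, A.~Markus, V.~Matsaev}:
\textit{Locally definite operators in indefinite inner product spaces,}
Math.\ Ann.\ 308 (1997), 405--424.

\bibitem[PST]{PST2013} \textsc{F.~Philipp, V.~Strauss, C.~Trunk}:
\textit{Local spectral theory for normal operators in Krein spaces,}
Math.\ Nachr.\ 286 (2013), 42--58.

\bibitem[V1]{Voi1974} \textsc{D.~Voiculescu}:
\textit{Norm-limits of algebraic operators,}
Rev.\ Roumaine Math.\ Pures Appl.\ 19 (1974), 371--378.

\bibitem[V2]{Voi1976} \textsc{D.~Voiculescu}:
\textit{A non-commutative Weyl--von Neumann theorem,}
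Rev.\ Roumaine Math.\ Pures Appl.\ 21 (1976), 97--113.

\end{thebibliography}

\end{document}
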